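\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Flatness of reflectionless measures]{A flatness theorem for Ahlfors regular reflectionless measures, with a side condition on the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an $n$-Ahlfors regular measure on $\R^d$, $2\le n<d$, that is reflectionless for the $n$-dimensional Riesz transform. Jaye and Nazarov asked whether $\mu$ must be flat. We give a partial answer when $(n-3)(d-n-3)\le 8$, a range that contains all cases with $n\le3$, $d-n\le3$ or $d\le 11$. We first show that $\mu$ is flat if its Riesz potential attains a minimum on $\supp\mu$. We then show that if $\mu$ is not flat, its singular set is nonempty and every singular point is the endpoint of a biLipschitz ray of singular points.

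In particular, $\mu$ is flat if its singular set is purely $1$-unrectifiable, whatever its dimension, or has a bounded component. It is also flat if its support satisfies a Poincar\'e inequality. We assume no smallness, no graph structure and nothing at infinity. We are not able to exclude the rays, and so we do not answer the question in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the Hilbert kernel is odd, the Hilbert transform of Lebesgue measure vanishes on the line. For the same reason, if $\mu$ is a \emph{flat} measure, i.e.\ a positive multiple of $\mathcal H^n$ on an $n$-plane in $\R^d$, then
\begin{equation}\label{formal}
\int\frac{x-y}{|x-y|^{n+1}}\,d\mu(y)=0,\qquad x\in\supp\mu ,
\end{equation}
as a principal value. Measures satisfying a weak form of (\ref{formal}) are called \emph{reflectionless}. Our subject is the converse assertion.

\subsection{A brief history of the flatness problem}

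David and Semmes \cite{DaSe} asked whether an Ahlfors regular measure with $L^2$ bounded Riesz transform is uniformly rectifiable. Mattila, Melnikov and Verdera \cite{MaMeVe} proved this for $n=1$ using Menger curvature, and Nazarov, Tolsa and Volberg \cite{NaToVo} proved it for $n=d-1$ using the maximum principle. The remaining codimensions are treated in the recent preprint \cite{OAI}.

Jaye and Nazarov \cite{JaNa1}, \cite{JaNa2}, \cite{JaNa3} showed that blow-ups turn such problems into Liouville problems for reflectionless measures. They classified the Ahlfors regular reflectionless measures of the Cauchy transform, and posed the following question.

\begin{question}[{\cite[Question 1.2(b)]{JaNa3}}]\label{JN}
Is every $n$-Ahlfors regular measure that is reflectionless for the $n$-dimensional Riesz transform flat?
\end{question}

A positive answer implies the David--Semmes assertion \cite{JaNa3}, but uniform rectifiability says nothing about the exceptional balls on which a reflectionless measure might fail to be nearly flat. Tolsa \cite[Question 4.10]{Tol} lists Question \ref{JN} as open for every $2\le n\le d-1$, together with its version for measures having only an upper growth bound. The closest work we know is that of Chen, Liu and Liu \cite{ChLiLi}. They prove flatness for entire Lipschitz graphs of finite $\dot H^{1/2}$ energy whose density differs from a constant by an $L^2$ function, and for measures that agree with a flat measure outside a compact set. The second of these results does not need Ahlfors regularity. Both prescribe the behaviour of the measure at infinity.

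Here we make no assumption at infinity, and we allow the support to have edges, infinitely many pieces, and a fractal singular set. Under a restriction on the dimensions, we reduce Question \ref{JN} to one scenario: the singular set is a union of rays along which the potential decreases linearly. \emph{We do not rule out this scenario, and we do not remove the restriction on the dimensions.}

The proof rests on two positivity properties of the Riesz potential. The first is a monotonicity formula in the spirit of Weiss \cite{Wei}, which shows that the potential behaves like a superharmonic function on the support. We verify its positivity with the Mellin transform, as in the weighted positivity method of Maz'ya \cite{Maz} and Eilertsen \cite{Eil}. The second is the sign of the partial Laplacians of the potential. This is the semi-harmonicity of Sawyer, Shen and Uriarte-Tuero \cite[Subsection 10.2]{SaShUr}, or $(n+1)$-plurisubharmonicity in the language of Harvey and Lawson \cite{HaLa}. We combine it with the Morse theory argument of Andreotti and Frankel \cite{AnFr} to show that level sets of the potential must come close to singularities. Alternating the two properties produces the rays, much as in the proof of Ekeland's principle \cite{Eke}.

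We also need a regularity lemma that follows the scheme of De Giorgi and Allard \cite{All}. We include its proof but claim no novelty for it, and it may overlap with arguments in \cite{OAI}. No result of \cite{OAI} is used.

\section{Statements of results}

\begin{description}
\item[Assumption] We fix integers $2\le n<d$ and a constant $C_0\ge1$. Constants depend only on $n$, $d$ and $C_0$ unless we say otherwise.
\end{description}

\subsection{Reflectionless measures}

We identify $\R^d$ with $\{t=0\}$ in $\R^{d+1}=\{X=(x,t)\}$, and put
\[
k(X)=-\frac{|X|^{1-n}}{n-1},\qquad K(X)=\nabla k(X)=\frac{X}{|X|^{n+1}},\qquad
K_t(x)=\frac{x}{(|x|^2+t^2)^{\frac{n+1}2}} .
\]
We write $B_R=B(0,R)$, and $E=\supp\mu$.

\begin{definition}
Let $\M$ be the class of nonzero measures $\mu$ on $\R^d$ such that
\[
C_0^{-1}r^n\le\mu(B(x,r))\le C_0r^n,\qquad x\in E,\ r>0,
\]
and which are \emph{reflectionless} in the sense of \cite{JaNa2}:
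\begin{equation}\label{refl}
\lim_{R\to\infty}\iint_{B_R\times B_R}(f(x)-f(y))K(x-y)\,d\mu(x)d\mu(y)=0
\end{equation}
for every compactly supported Lipschitz function $f$ with $\int f\,d\mu=0$.
\end{definition}

For $x\in E$ and $r>0$, the rescaled measure $\mu_{x,r}(A)=r^{-n}\mu(x+rA)$ is again in $\M$. A \emph{tangent measure} at $x$ is a weak limit of $\mu_{x,r_j}$ with $r_j\to0$. We call $\mu$ a \emph{cone} about $x$ if $\mu_{x,r}$ does not depend on $r$.

\subsection{The potential}

For $b\in\R^d$ and $t\ge0$ let
\begin{equation}\label{defU}
U(X)=\int\Big[k(X-y)-\big(k(y)+x\cdot K(-y)\big)\mathbf 1_{|y|>1}\Big]d\mu(y)-b\cdot x .
\end{equation}
We show in Lemma \ref{potential} that there is exactly one $b$ for which
\begin{equation}\label{weak}
\int f(x)\nabla_xU(x,t)\,d\mu(x)=-\frac12\iint(f(x)-f(y))(K-K_t)(x-y)\,d\mu(x)d\mu(y)
\end{equation}
for all $t>0$ and all compactly supported Lipschitz $f$. With this choice of $b$, we call $U$, and also $u=U(\cdot,0)$, the \emph{potential} of $\mu$. Additive constants are immaterial. The right side of (\ref{weak}) tends to $0$ as $t\to0$, so that $\nabla u$ vanishes on $E$ in a weak sense. This does not make $u$ constant on $E$, and that is the main difficulty.

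\subsection{The singular set}

A point of $E$ is \emph{regular} if $\mu$ has a flat tangent measure there. The other points form the \emph{singular set} $S$. We will see in Section \ref{sec:reg} that $S$ is closed, that $\mu(S)=0$, and that near a regular point $E$ is a Lipschitz graph on which $u$ is constant.

\subsection{Statement of the Theorems}

Both theorems assume
\begin{equation}\label{range}
(n-3)(d-n-3)\le8 .
\end{equation}

\begin{theorem}\label{min}
Assume (\ref{range}) and let $\mu\in\M$. If the restriction of $u$ to $E$ attains its infimum, then $\mu$ is flat.
\end{theorem}

\begin{theorem}\label{ray}
Assume (\ref{range}) and suppose that $\mu\in\M$ is not flat. Then $S\neq\emptyset$, and for every $x\in S$ there is a curve $\gamma:[0,\infty)\to S$ with $\gamma(0)=x$ and
\[
C^{-1}|\gamma(s')-\gamma(s)|\le s'-s\le C\big[u(\gamma(s))-u(\gamma(s'))\big],\qquad 0\le s\le s' .
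\]
Since $u$ is Lipschitz, $\gamma$ is a biLipschitz embedding.
\end{theorem}

\begin{corollary}\label{cor}
Assume (\ref{range}). A measure $\mu\in\M$ is flat under any one of the following side conditions.
\begin{enumerate}
\item $S$ is purely $1$-unrectifiable, or has a bounded connected component.
\item $(E,\mu)$ satisfies a weak $(1,p)$-Poincar\'e inequality for some $p<\infty$.
\item $E\setminus S$ has finitely many connected components.
\item $\mu$ is a cone.
\end{enumerate}
\end{corollary}

\begin{problem}
Can the potential of a measure in $\M$ decrease along a rectifiable curve in $S$? A negative answer would settle Question \ref{JN} in the range (\ref{range}).
\end{problem}

The logic of the proof is summarized below. Condition (\ref{range}) enters only through Lemma \ref{phase}.
\[
\fbox{$\begin{array}{ccc}
\text{Mellin positivity} & & \text{semi-harmonicity}\\
\downarrow & & \downarrow\\
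\text{Theorem \ref{min}} & & \text{Proposition \ref{cycle}}\\
\downarrow & & \downarrow\\
\text{descent (Lemma \ref{descent})} & + & \text{return (Lemma \ref{return})}\\
 & \downarrow & \\
 & \text{Theorem \ref{ray}} &
\end{array}$}
\]

\section{Preliminaries on the potential}

The upper growth bound gives
\[
\int_{|x-y|<r}|x-y|^{1-n}d\mu(y)\lesssim r,\qquad \int_{|x-y|>r}|x-y|^{-n-1}d\mu(y)\lesssim \frac1r ,
\]
and we use these estimates without comment. In particular $U$ is continuous for $t\ge 0$ and smooth for $t>0$, where
\begin{equation}\label{derivs}
\partial_tU(X)=t\int|X-y|^{-n-1}d\mu(y),\qquad \nabla^2U(X)=\int\nabla K(X-y)\,d\mu(y).
\end{equation}
Bounds like those in the next lemma go back to \cite{JaNa2}.

\begin{lemma}\label{potential}
Let $\mu\in\M$. There is a unique $b$ for which (\ref{weak}) holds. Moreover $|\nabla U|\le C$, and
\begin{equation}\label{trunc}
\Big|\int_{r<|x-y|<R}K(x-y)\,d\mu(y)\Big|\le C,\qquad x\in E,\ 0<r<R .
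\end{equation}
If $\mu_j\in\M$ and $0\in\supp\mu_j$, then along a subsequence $\mu_j$ converges weakly to some $\mu\in\M$. Along it the supports converge locally in the Hausdorff sense, and the potentials, normalized to vanish at $0$, converge locally uniformly to the potential of $\mu$.
\end{lemma}

\begin{proof}
Take $b=0$ for the moment. By antisymmetry, the left side of (\ref{weak}) minus the right side equals
\[
\lim_{R\to\infty}\Big[\frac12\iint_{B_R\times B_R}(f(x)-f(y))K(x-y)\,d\mu\,d\mu-\int f\,d\mu\int_{1<|y|<R}K(-y)\,d\mu(y)\Big].
\]
This is linear in $f$ and independent of $t$. So (\ref{refl}) says exactly that it has the form $b\int f\,d\mu$, which proves the first assertion.

From (\ref{derivs}) we have $|\partial_tU|\le C$ and $|\nabla^2U(X)|\le C/\dist(X,E)$. Given $x\in E$ and $t>0$, apply (\ref{weak}) to a bump function adapted to $B(x,t)$. Since $|K-K_t|(z)\lesssim\min\{|z|^{-n},t^2|z|^{-n-2}\}$, the right side is $O(t^n)$. The Hessian bound and lower regularity now give $|\nabla U(x,t)|\le C$. A general point $X$ at distance $\rho$ from $E$ can be joined to a point of $E\times\{\rho\}$ by a path of length $O(\rho)$ staying at distance $\gtrsim\rho$ from $E$. Hence $|\nabla U|\le C$ everywhere. The integral in (\ref{trunc}) differs from $\nabla_xU(x,r)-\nabla_xU(x,R)$ by $O(1)$.

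Finally, the measures, their supports and their potentials converge along a subsequence by Ahlfors regularity and the gradient bound. The relations (\ref{weak}) and (\ref{derivs}) pass to the limit, because the diagonal and the tails contribute uniformly little. By (\ref{derivs}) the limit function has the form (\ref{defU}) up to a constant. Then (\ref{weak}) shows that $\mu$ is reflectionless and that this function is its potential.
\end{proof}

Since (\ref{weak}) and (\ref{derivs}) determine $U$ up to a constant, the potential of $\mu_{x,r}$ is $r^{-1}(U(x+rX)-U(x))$. If $\mu\in\M$ is flat with support $L$, direct integration gives
\begin{equation}\label{flatU}
U(X)=\kappa\dist(X,L)+\text{const},\qquad \kappa\ge\kappa_0 ,
\end{equation}
where $\kappa_0>0$ depends only on $n$ and $C_0$. Part (1) of the next lemma is the touching argument of Vihtil\"a \cite{Vih}.

\begin{lemma}\label{touch}
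Let $\mu\in\M$.
\begin{enumerate}
\item If $E$ is a proper subset of an affine subspace $V$, then some tangent measure of $\mu$ is supported in a subspace of dimension less than $\dim V$.
\item If $E$ lies in an $n$-plane $L$, then $\mu$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $z\in V\setminus E$ and a nearest point $x\in E$. Then $(y-x)\cdot(x-z)\ge-\frac12|y-x|^2$ for $y\in E$. Together with (\ref{trunc}) this gives
\[
\int_{B(x,1)}\frac{|(y-x)\cdot(x-z)|}{|y-x|^{n+1}}\,d\mu(y)<\infty .
\]
So all tangent measures at $x$ are supported in the orthogonal complement of $x-z$.

(2) No measure in $\M$ lives on an $(n-1)$-plane, so $E=L$ by (1). Thus $d\mu=\rho\,d\mathcal H^n$ with $\rho\approx1$. As $t\to0$, the gradient of $U(\cdot,t)$ along $L$ converges weak$^*$ in $L^\infty(L)$ to that of $u$. By (\ref{weak}), $u$ is constant on $L$. On $L\times(0,\infty)$ the function $U$ is harmonic and Lipschitz with constant boundary values, so $\partial_tU$ is constant. By (\ref{derivs}), $\partial_tU$ is a multiple of the Poisson extension of $\rho$. Hence $\rho$ is constant.
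\end{proof}

\section{Decay of the excess and regular points}\label{sec:reg}

For $x\in E$ and $r>0$ define the \emph{excess} $e(x,r)$ by
\begin{equation}\label{excess}
e(x,r)^2=\inf_L\ r\int\frac{\dist(y,L)^2}{(r+|y-x|)^{n+3}}\,d\mu(y),
\end{equation}
where the infimum, which is attained, is over affine $n$-planes. The excess is scale invariant, and continuous under the convergence in Lemma \ref{potential}. It changes by a bounded factor when $r$ changes by a bounded factor and $x$ moves by $O(r)$. By Lemma \ref{touch}, it vanishes only if $\mu$ is flat.

\begin{lemma}\label{decay}
There are $\lambda,\eps_0\in(0,\frac12)$ such that $e(x,\lambda r)\le\frac12e(x,r)$ whenever $\mu\in\M$ and $e(x,r)\le\eps_0$.
\end{lemma}

\begin{proof}
We fix $\lambda$ at the end. Suppose that $\mu_j\in\M$ have $e_j=e(x_j,1)\to0$ and $e(x_j,\lambda)>\frac12e_j$. Then $e_j>0$. After a rigid motion, the optimal plane for $e(x_j,1)$ is $L=\R^n$ and $x_j\to0$. By Lemma \ref{touch} we may assume that $\mu_j$ converges to a flat measure $\mu$ on $L$. Let $\pi$ and $h$ be the orthogonal projections onto $L$ and $L^\perp$. Put $g_j=h/e_j$ and $J(z)=|z|^{-n-1}$. Then
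\begin{equation}\label{gbound}
\int|g_j(y)|^2(1+|y|)^{-n-3}d\mu_j(y)\le C .
\end{equation}
Let $R\ge1$ and $B=B_{4R}$. If $f$ is Lipschitz, supported in $B_{2R}$ and has $\int f\,d\mu_j=0$, the $L^\perp$ component of (\ref{refl}) reads
\begin{multline}\label{normal}
\frac12\iint_{B\times B}(f(x)-f(y))(g_j(x)-g_j(y))J(x-y)\,d\mu_jd\mu_j\\
+\int_B\int_{B^c}f(x)\big[(g_j(x)-g_j(y))J(x-y)+g_j(y)J(y)\big]d\mu_j(y)d\mu_j(x)=0 .
\end{multline}
The bracket is at most $C_R(|g_j(x)||y|^{-n-1}+|g_j(y)||y|^{-n-2})$. By (\ref{gbound}), the second line is therefore bounded by $C_R\|f\|_{L^2(\mu_j)}$.

Let $\varphi$ be a Lipschitz cutoff between $B_R$ and $B_{2R}$. Let $H$ be a component of $g_j$ minus its mean with respect to $\varphi^2\mu_j$, and take $f=\varphi^2H$. We have
\[
(f(x)-f(y))(H(x)-H(y))=\big((\varphi H)(x)-(\varphi H)(y)\big)^2-H(x)H(y)(\varphi(x)-\varphi(y))^2 ,
\]
and so (\ref{normal}) gives
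\begin{equation}\label{cacc}
\iint_{B_R\times B_R}|g_j(x)-g_j(y)|^2J(x-y)\,d\mu_jd\mu_j\le C_R .
\end{equation}

Along a subsequence, $g_j\mu_j\to g\mu$ weakly, where $g$ satisfies (\ref{gbound}) with respect to $\mu$. Let $f$ be smooth and compactly supported with $\int f\,d\mu=0$. Subtract from $f$ a multiple, tending to zero, of a fixed bump so that (\ref{normal}) applies. By (\ref{cacc}), the region $|x-y|<\delta$ contributes $O(\delta^{1/2})$, and by (\ref{gbound}) the region $|y|>T$ contributes $O(T^{-1/2})$. We may therefore pass to the limit, and we obtain $\int_Lg\,(-\Delta_L)^{1/2}f=0$. For $f$ of mean zero, $(-\Delta_L)^{1/2}f$ decays like $|y|^{-n-2}$, and the identity extends by approximation to Schwartz functions of mean zero. Hence $\widehat g$ is supported at the origin. By (\ref{gbound}), $g$ is affine, with coefficients bounded by a constant.

Let $\zeta\ge 0$ be a radial bump function, and let $g_j^\delta(x)$ be the mean of $g_j$ with respect to $\zeta((x-\cdot)/\delta)\mu_j$. Lower regularity and (\ref{cacc}) give $\int_{B_2}|g_j-g_j^\delta|^2d\mu_j\lesssim\delta$. For fixed $\delta$, the difference $g_j^\delta-g\circ\pi$ tends to zero uniformly on $B_2\cap\supp\mu_j$. Hence $\int_{B_2}|g_j-g\circ\pi|^2d\mu_j\to0$. Using the graph of $e_jg$ as a competitor in (\ref{excess}), we get
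\[
\frac{e(x_j,\lambda)^2}{e_j^2}\le\lambda\int\frac{|g_j-g\circ\pi|^2}{(\lambda+|y-x_j|)^{n+3}}\,d\mu_j(y)\le o(1)+C_1\lambda .
\]
Here $C_1$ comes from the integral outside $B_2$ and does not depend on $\lambda$. This is a contradiction if $C_1\lambda<\frac14$.
\end{proof}

\begin{lemma}\label{regular}
There are $\eps,c_*,\alpha>0$ such that the following hold whenever $\mu\in\M$ and $e(x,r)\le\eps$.
\begin{enumerate}
\item If $y\in E\cap B(x,r)$ and $s\le r$, then $e(y,s)\le C\eps(s/r)^\alpha$. In particular $e(y,s)<\eps$ when $s\le c_*r$.
\item $E\cap B(x,c_*r)$ lies in a relatively open subset of $E$ that is the graph of a $\frac15$-Lipschitz function over an $n$-dimensional disc, and $u$ is constant on this graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by iterating Lemma \ref{decay}.

For (2), let $L(y,s)$ be an optimal plane for $e(y,s)$, with $y$ and $s$ as in (1). By lower regularity, $E\cap B(y,4s)$ lies within $Ce(y,s)^{2/(n+2)}s$ of $L(y,s)$. Conversely, if $\eps$ is small, compactness and Lemma \ref{touch}(2) show that $L(y,s)\cap B(y,s)$ lies within $s/100$ of $E$. Summing a geometric series, all the planes $L(y,s)$ make an angle $O(\eps^{2/(n+2)})$ with $L(x,r)$. Let $\pi$ be the projection onto $L(x,r)$. Taking $s=|y-y'|$ for pairs of points $y,y'$, we see that $E\cap\overline B(x,r/2)$ is a $\frac15$-Lipschitz graph over its image $F$ under $\pi$.

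Suppose that a point $z$ of the disc $L(x,r)\cap B(\pi x,r/10)$ is not in $F$. Let $\pi y\in F$ be nearest to $z$, at distance $\delta$. Then $\delta\le r/10$ and $|y-x|\le r/4$. The plane $L(y,2\delta)$ has a point above $z$ in $B(y,2\delta)$, so there is a point of $F$ within $\delta/50$ of $z$. This is impossible, and so $F$ contains the disc.

Let $\Gamma$ parametrize the graph over the disc. At almost every $z$, both $\Gamma$ and $u\circ\Gamma$ are differentiable. By (1), the tangent measures at $\Gamma(z)$ are flat, and their support is the tangent plane of the graph. By (\ref{flatU}) and Lemma \ref{potential}, the derivative of $u\circ\Gamma$ at $z$ vanishes. Hence $u\circ\Gamma$ is constant.
\end{proof}

We call a pair $(x,r)$, with $x\in E$, \emph{rough} if $e(x,r)\ge\eps$. Lemma \ref{regular} has the following consequences.
\begin{itemize}
\item[(R1)] If $(y,s)$ is rough, then so is $(x,R)$ whenever $x\in E$, $R>|x-y|$ and $R\ge s/c_*$.
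\item[(R2)] If $\mu$ is not flat and $x\in E$, then $(x,R)$ is rough for all large $R$.
\item[(R3)] A point $x$ is regular if and only if $e(x,r)\le\eps$ for some $r$. The set $S$ is closed.
\end{itemize}

\begin{lemma}\label{null}
If $\mu\in\M$, then $\mu(S)=0$.
\end{lemma}

\begin{proof}
Otherwise take a tangent measure at a density point of $S$. By lower regularity, all of its pairs $(x,r)$ are rough, and this property passes to its tangent measures. Among the measures in $\M$ with this property, choose one whose support has affine hull of least dimension. By Lemma \ref{touch}(1), the support equals its hull. The measure is then flat, which is absurd.
\end{proof}

\section{Positivity and the proof of Theorem \ref{min}}

\subsection{A kernel on the cylinder}

Write $y=e^p\omega$ and $z=e^q\omega'$ with $\omega,\omega'\in\mathbb S^{d-1}$, and put $v=p-q$. The functions
\[
G=\frac{|z|^n}{|y|}\big[k(y-z)-k(z)\big],\qquad
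\beta=\partial_vG=\frac{|z|^n}{|y|}\big[y\cdot K(y-z)-k(y-z)+k(z)\big]
\]
depend only on $v$ and $\omega\cdot\omega'$. Let $\beta_+$ and $\beta_-$ be the even and odd parts of $\beta$ in $v$. With $D=|v|+|\omega-\omega'|$, Taylor's formula gives
\begin{equation}\label{betabounds}
|\beta|\lesssim e^{-|v|}\quad(|v|\ge1),\qquad |\beta_+|+D|\beta_-|\lesssim D^{1-n}\quad(|v|\le1).
\end{equation}
The bound for $\beta_+$ holds because the most singular term of $\beta$ symmetrizes to
\[
\tfrac12|y|^n|z|^n\big(y|y|^{-n-1}-z|z|^{-n-1}\big)\cdot K(y-z).
\]
For integers $l\ge0$ set
\[
\gamma_l(a)=\frac{\Gamma\big(\frac{l+a}2\big)\,\Gamma\big(\frac{l+n-1-a}2\big)}{\Gamma\big(\frac{l+d-a}2\big)\,\Gamma\big(\frac{l+d-n+1+a}2\big)} .
\]

\begin{lemma}\label{phase}
If (\ref{range}) holds, then $\tau\operatorname{Im}\gamma_l(n+i\tau)>0$ for all $l\ge0$ and all real $\tau\neq0$.
\end{lemma}

\begin{proof}
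We may take $\tau>0$. Put $m=d-n$ and $A(x)=\arg(x+i\tau)\in(0,\pi)$. By Euler's product formula, an argument of $\gamma_l(n+i\tau)$ is
\[
\Phi=\sum_{j\ge0}\big[A(l-1+2j)-A(l+n+2j)-A(l+m+2j)+A(l+n+m+1+2j)\big].
\]
We must show that $0<\Phi<\pi$.

The function $A$ is decreasing and strictly convex on $[0,\infty)$. So each term with $l-1+2j\ge0$ is positive. The term $l=j=0$ is positive too, because
\[
A(0)+A(d)>A(n)+A(m),\qquad A(-1)-A(0)=A(0)-A(1)>A(d)-A(d+1).
\]

Convexity also shows that $\Phi$ increases with $n$ and with $m$, and $\Phi$ is symmetric in these two variables. By (\ref{range}), it is enough to prove $\Phi<\pi$ for $n=3$ with any $m$, for $(n,m)=(5,7)$, and for $(n,m)=(11,4)$. When $n=2N-1$ the series telescopes to
\[
\Phi=\sum_{j=0}^{N-1}\big[A(l-1+2j)-A(l+m+2j)\big].
\]
Since $A(l-1)+A(l+1)\le A(-1)+A(1)=\pi$, this settles $n=3$.

For the other two cases, write $A(l+j)=\vartheta(1/j)$, where $\vartheta(x)=\arctan\frac{\tau x}{1+lx}$ is concave and strictly increasing with $\vartheta(0)=0$. We need $\sum\vartheta(a_i)<\sum\vartheta(b_i)$ for
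\begin{align*}
a&=(0,0,\tfrac13),& b&=(\tfrac1{11},\tfrac19,\tfrac17);\\
a&=(0,0,\tfrac19,\tfrac17,\tfrac15,\tfrac13),& b&=(\tfrac1{14},\tfrac1{12},\tfrac1{10},\tfrac18,\tfrac16,\tfrac14).
\end{align*}
In both cases, each initial partial sum of $b$ exceeds that of $a$. The full sums are $0.344\ldots>0.333\ldots$ and $0.796\ldots>0.787\ldots$. Since the numbers $\vartheta'(b_i)$ are positive and decreasing, summation by parts gives
\[
\sum\big(\vartheta(b_i)-\vartheta(a_i)\big)\ge\sum\vartheta'(b_i)(b_i-a_i)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{positive}
Assume (\ref{range}). Let $\sigma$ be a compactly supported positive measure on $\R\times\mathbb S^{d-1}$ that gives mass $O(r^n)$ to balls of radius $r$. Then
\[
\mathcal N(\sigma):=\iint\beta_+\,d\sigma\,d\sigma\ \ge\ c\sum_Y\int_\R\tau\operatorname{Im}\gamma_l(n+i\tau)\,\Big|\int e^{-i\tau p}Y(\omega)\,d\sigma\Big|^2d\tau ,
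\]
where $Y$ runs over an orthonormal basis of real spherical harmonics and $l$ is the degree of $Y$.
\end{lemma}

\begin{proof}
The formula for the Fourier transform of $|z|^{a-d}Y(z/|z|)$, see \cite[Chapter IV, Theorem 4.1]{StWe}, gives
\[
\int k(y-z)|z|^{a-d}Y(\omega')\,dz=-c'\gamma_l(a)|y|^{a-n+1}Y(\omega),\qquad 0<\operatorname{Re}a<n-1,
\]
where $c'>0$ depends only on $n$ and $d$. After we apply $y\cdot\nabla$, this identity extends analytically to $0<\operatorname{Re}a<n$. For $n-1<\operatorname{Re}a<n$, the integral with $k(y-z)-k(z)$ in place of $k(y-z)$ converges and is homogeneous of degree $a-n+1$ in $y$. By Euler's relation it is given by the same formula. Applying $|y|^{-1}(y\cdot\nabla-1)$, we find
\[
\iint\beta\,e^{(a-n)q}Y(\omega')\,dq\,d\omega'=-c'(a-n)\gamma_l(a)\,e^{(a-n)p}Y(\omega).
\]
By (\ref{betabounds}) and $n<d$, this persists for $|\operatorname{Re}a-n|<1$.

Take $a=n+i\tau$. The kernel $\beta_+$ is the symmetric part of $\beta$, so its multiplier is the real part $c'\tau\operatorname{Im}\gamma_l(n+i\tau)$. If $\sigma$ has a smooth density, the lemma now holds with equality by Plancherel's theorem. In general, convolve $\sigma$ with a smooth approximate identity on the group $\R\times SO(d)$. This preserves the growth bound, so the energies $\mathcal N$ converge by (\ref{betabounds}). Lemma \ref{phase} and Fatou's lemma finish the proof.
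\end{proof}

\subsection{The monotonicity formula}

Let $\mu\in\M$ with $0\in E$, and normalize $u(0)=0$. Regard $d\nu=|y|^{-n}d\mu$ as a measure on the cylinder $\R\times\mathbb S^{d-1}$. It gives mass $O(r^n)$ to balls of radius $r\le1$, uniformly. Fix $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and set
\[
W(s)=\iint\chi(p-s)\,v\,\beta_-\,d\nu(p,\omega)\,d\nu(q,\omega').
\]
By (\ref{betabounds}), $W$ is bounded, and $W(s)$ is a function of $\mu_{0,e^s}$ that is continuous under weak convergence in $\M$.

\begin{lemma}\label{mono}
Fix $\eta_0\in C_c^\infty(-2,2)$ with $\eta_0=1$ on $[-1,1]$ and $\eta_0\geq 0$, and let $\eta(p)=\eta_0(p/T)$ for $T\ge1$. Then
\begin{equation}\label{weiss}
\mathcal N(\eta\nu)+\int\eta(\log|y|)^2\frac{u(y)}{|y|^{n+1}}\,d\mu(y)=-\frac12\int_\R(\eta^2)'(s)W(s)\,ds+O(1/T).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{defU}),
\[
y\cdot\nabla_xU(y,t)-u(y)=\int\big[y\cdot K_t(y-z)-k(y-z)+k(z)\big]d\mu(z).
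\]
Integrate against $\eta(\log|y|)^2|y|^{-n-1}d\mu(y)$, symmetrize the right side in $y$ and $z$, and let $t\to0$. The gradient term on the left tends to zero by (\ref{weak}), and dominated convergence applies on the right. Writing $\eta_p=\eta(p)$, we obtain
\begin{align*}
-\int\eta^2\frac{u}{|y|^{n+1}}\,d\mu
&=\frac12\iint\big[\eta_p^2(\beta_++\beta_-)+\eta_q^2(\beta_+-\beta_-)\big]d\nu\,d\nu\\
&=\mathcal N(\eta\nu)+\frac12\iint(\eta_p-\eta_q)^2\beta_+\,d\nu\,d\nu+\frac12\iint(\eta_p^2-\eta_q^2)\beta_-\,d\nu\,d\nu .
\end{align*}
All integrands vanish unless $|p|\le2T$ or $|q|\le2T$. By (\ref{betabounds}), the middle term is $O(1/T)$. In the last term, replace $\eta_p^2-\eta_q^2$ by $v(\eta^2)'(p)$, and then replace $(\eta^2)'(p)$ by $\int(\eta^2)'(s)\chi(p-s)\,ds$. Each replacement costs $O(1/T)$.
\end{proof}

\begin{lemma}\label{cone}
If $\mu\in\M$ is a cone about $0$, then $u=0$ on $E$ and $W=0$.
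\end{lemma}

\begin{proof}
The potential is homogeneous of degree one, so $y\cdot\nabla_xU(y,t)=U(y,t)-t\,\partial_tU(y,t)$. This tends uniformly to $u(y)$ as $t\to0$. By (\ref{weak}), $\int\psi u\,d\mu=0$ for every test function $\psi$. Hence $u=0$ on $E$.

Write $d\nu=dp\,d\sigma(\omega)$. Then $\sigma$ has no atoms, and $\int\omega\,d\sigma=0$ by (\ref{trunc}). The function $\widetilde G=G+\omega\cdot\omega'\,\mathbf 1_{v<0}$ decays exponentially in $|v|$. For $\omega\ne\omega'$, integration by parts gives $\int v\beta_-\,dv=\int v\beta\,dv=-\int\widetilde G\,dv$. On the other hand, (\ref{defU}) says that
\[
u(\omega)+b\cdot\omega=\iint\widetilde G\,dv\,d\sigma(\omega').
\]
Integrating in $d\sigma(\omega)$ yields $W=-\int u\,d\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{min}}

We may assume that $0\in E$ and $u\ge u(0)=0$ on $E$. Both terms on the left of (\ref{weiss}) are then nonnegative, and the right side is bounded uniformly in $T$.

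Let $Y$ be a spherical harmonic, and let $\phi$ be a Schwartz function with $\widehat\phi\in C_c^\infty(\R\setminus\{0\})$. Put $F(s)=\int\phi(p-s)Y(\omega)\,d\nu$. By Lemmas \ref{phase} and \ref{positive}, Plancherel's theorem and Fatou's lemma,
\begin{equation}\label{F}
\int_\R|F(s)|^2ds\le C_{\phi,Y}\liminf_{T\to\infty}\mathcal N(\eta\nu)<\infty .
\end{equation}
As $F'$ is bounded, $F(s)\to0$ when $s\to\pm\infty$. Thus, for every weak limit of $\mu_{0,e^s}$ as $s\to\pm\infty$, all the functions $F$ vanish.

A measure with this property is a cone. Indeed, for each $Y$, the projection of $Y\nu$ to the $p$-axis is a translation bounded measure whose Fourier transform is supported at $0$. It is therefore a multiple of $dp$.

By Lemma \ref{cone}, it follows that $W(s)\to0$ as $s\to\pm\infty$. So the right side of (\ref{weiss}) tends to zero as $T\to\infty$, and hence so do both terms on the left. The second gives $u=0$ on $E$. The first, together with (\ref{F}), shows that $\mu$ is a cone about $0$.

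Now \emph{every} point of $E$ is a minimum of $u$, so $\mu$ is a cone about every point of $E$. Then $E$ contains the line through any two of its points, and is an affine subspace. It has dimension $n$ by Ahlfors regularity, and $\mu$ is flat by Lemma \ref{touch}(2). \qed

\section{Semi-harmonicity and level manifolds}

Nothing in this section uses (\ref{range}). Let $P$ be an $(n+1)$-dimensional subspace of $\R^{d+1}$, and let $\tr_P$ denote the trace of a quadratic form restricted to $P$. For $t>0$, (\ref{derivs}) gives
\begin{equation}\label{trace}
\tr_P\nabla^2U(X)=(n+1)\int\frac{\dist(y,X+P)^2}{|X-y|^{n+3}}\,d\mu(y)\ \ge0 .
\end{equation}
This is the borderline case of the partial Laplacian formula in \cite[Subsection 10.2]{SaShUr}. We need a strict form of it. Write $\langle X\rangle=(1+|X|^2)^{1/2}$.

\begin{lemma}\label{strict}
Suppose that $\mu\in\M$ is not flat, $0\in E$ and $w_0>0$. There is $c_0>0$, depending also on $\mu$ and $w_0$, such that
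\[
\tr_P\nabla^2U(X)\ge\frac{c_0}{\langle X\rangle}\qquad\text{for all $P$, whenever } t>0\text{ and }\partial_tU(X)\ge\frac{w_0}4 .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the length of the projection onto $P$ of the vertical unit vector, and let $\theta_0>0$ be small.

If $\theta\ge\theta_0$, then $X+P$ meets $\R^d$ in an $n$-plane $L$, and $\dist(y,X+P)\ge\theta_0\dist(y,L)$ for $y\in\R^d$. By (R2) there is $R_0$ such that $(0,R)$ is rough for $R\ge R_0$. Take $R=\max\{R_0,\langle X\rangle\}$. Then (\ref{trace}) and (\ref{excess}) bound the trace below by $\theta_0^2\eps^2/R$.

If $\theta<\theta_0$, then $t\le\dist(y,X+P)+\theta_0|X-y|$ for $y\in\R^d$. So on the set $|X-y|\le t/(2\theta_0)$ we have $\dist(y,X+P)\ge\theta_0|X-y|$. The complement of this set contributes at most $C\theta_0/t$ to
\[
\int|X-y|^{-n-1}d\mu(y)=\frac{\partial_tU(X)}t\ge\frac{w_0}{4t}.
\]
If $C\theta_0\le w_0/8$, the trace is therefore at least $\theta_0^2w_0/(8t)$.
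\end{proof}

\begin{proposition}\label{cycle}
Let $\mu\in\M$. Suppose that $M\subset E\setminus S$ is nonempty, closed in $\R^d$ and relatively open in $E$, and that $u$ is constant on $M$. Then $\mu$ is flat.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{regular}, $M$ is an $n$-dimensional Lipschitz manifold without boundary. We may assume that $u=0$ on $M$, and that $0$ is a point of $M$ at which it has a tangent plane $T$. Homology is taken with coefficients in $\mathbb Z/2$.

\textbf{Step 1: a linked cycle.} Let $T^\perp$ be the orthogonal complement of $T$ in $\R^{d+1}$. Let $\Delta$ be the closed ball of radius $\rho$ in $T^\perp$, and put $Z=\partial\Delta$. By (\ref{flatU}) and Lemma \ref{potential}, we can fix $\rho<1$ so small that $\Delta\cap E=\{0\}$ and $U\ge\kappa_0\rho/2$ on $Z\cap\{t\ge0\}$. Put
\[
w_0=\kappa_0/8,\qquad w(X)=w_0+\delta\log\langle X\rangle .
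\]
Then $\partial_t(tw)\ge w_0$ and $|\nabla^2(tw)|\le C\delta/\langle X\rangle$. With $c_0$ from Lemma \ref{strict}, fix $0<\delta<w_0$ so small that
\begin{equation}\label{small}
|\tr_P\nabla^2(tw)|<\frac{\min\{c_0,w_0\}}{\langle X\rangle}\qquad\text{for all }P\text{ and }X .
\end{equation}
On $Z\cap\{t\ge0\}$ we have $U-tw\ge\kappa_0\rho/4=:3\sigma$.

Choose $R>1$ such that $w\ge\sup|\nabla U|$ for $|X|\ge R$. The set $M\cap\overline{B_R}$ is compact. Let $\mathsf c$ be a singular chain in $M$ representing the fundamental class in $H_n(M,M\setminus\overline{B_R})$, and form the $n$-cycle
\[
\Xi=\partial(\mathsf c\times[0,R])=\mathsf c\times\{0\}+\partial\mathsf c\times[0,R]+\mathsf c\times\{R\}.
\]
At a point $(x,t)$ of $\Xi$ we have $x\in M$, and either $t=0$ or $|X|\ge R$. Hence $U-tw\le0$ on $\Xi$.

The cycle $\Xi$ meets $\Delta$ only at $0$. Near $0$ it represents the local fundamental class of $M$, which is a graph over $T$ there. So $\Xi$ has linking number one with $Z$, and does not bound in $\R^{d+1}\setminus Z$. The same is true of its translate $\Xi_\tau$ by $(0,\tau)$, for small $\tau>0$.

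\textbf{Step 2: a Morse function.} Let $\psi\ge0$ be smooth, convex and nondecreasing on $[0,\infty)$, of quadratic growth, and such that $\psi(|X|)=0$ on a ball containing a neighbourhood of $\Xi$. On the half-space $\mathbb H=\{t>0\}$ define
\[
V(X)=U(X)-t\,w(X)+\frac{\tau^2}t+\psi(|X|)+\xi\cdot X .
\]
The function $V$ is smooth and has compact sublevel sets. Fix first $\tau$, and then $\xi\in\R^{d+1}$, so small that
\[
|\xi|\le w_0/4,\qquad V<\sigma\ \text{ on }\Xi_\tau,\qquad V>2\sigma\ \text{ on }Z\cap\mathbb H .
\]
By Sard's theorem we may also choose $\xi$ so that $V$ is a Morse function. At a critical point, the equation $\partial_tV=0$ gives
\[
\partial_tU+\psi'(|X|)\frac t{|X|}\ge\frac34w_0 .
\]
If $\partial_tU\ge w_0/4$, then Lemma \ref{strict} applies. If not, then $\psi'(|X|)\ge w_0/2$, and so
\[
\tr_P\nabla^2\big(\psi(|X|)\big)\ge\frac{n\,\psi'(|X|)}{|X|}\ge\frac{w_0}{\langle X\rangle} .
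\]
In either case (\ref{trace}), (\ref{small}) and the convexity of $\tau^2/t$ and $\psi(|X|)$ give $\tr_P\nabla^2V>0$ for every $P$. Thus all critical points of $V$ have index at most $n$.

\textbf{Step 3: the contradiction.} Let $\sigma'\in(\sigma,2\sigma)$ be a regular value of $V$, and put $\Omega=\{V\le\sigma'\}$. Up to homotopy, $\mathbb H$ is obtained from $\Omega$ by attaching cells of dimension at most $n$, see \cite[\S3]{Mil}. Hence $H_{n+1}(\mathbb H,\Omega)=0$, and $H_n(\Omega)$ injects into $H_n(\mathbb H)=0$. So $\Xi_\tau$ bounds in $\Omega$. As $\Omega$ is disjoint from $Z$, this contradicts Step 1.
\end{proof}

\section{Proof of Theorem \ref{ray}}

We assume (\ref{range}) throughout this section. The first lemma lowers the potential, at the price of moving to a point that may be rough only at a larger scale. The second recovers the scale without changing the potential.

\begin{lemma}[Descent]\label{descent}
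There is $\Lambda_1\ge1$ such that, if $\mu\in\M$ and $(x,r)$ is rough, then $u(y)\le u(x)-r/\Lambda_1$ for some $y\in E\cap B(x,\Lambda_1r)$.
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are $\mu_j\in\M$ for which $(0,1)$ is rough and $u_j>u_j(0)-1/j$ on $B_j\cap\supp\mu_j$. By Lemma \ref{potential}, a subsequence converges to a measure in $\M$ with $e(0,1)\ge\eps$ and $u\ge u(0)$ on its support. This contradicts Theorem \ref{min}.
\end{proof}

\begin{lemma}[Return]\label{return}
For every $\theta\in(0,1)$ there is $\Lambda(\theta)$ with the following property. If $\mu\in\M$ and $(y,R)$ is rough, then there is $z\in E\cap B(y,\Lambda(\theta)R)$ such that $u(z)=u(y)$ and $(z,\theta R)$ is rough.
\end{lemma}

\begin{proof}
Otherwise there are $\mu_j\in\M$, with supports $E_j$ and $u_j(0)=0$, such that $(0,1)$ is rough while $e(z,\theta)<\eps$ for all $z\in M_j\cap B_j$, where $M_j=E_j\cap\{u_j=0\}$. By Lemma \ref{regular}(2), $E_j\cap B(z,c_*\theta)\subset M_j$ for these $z$.

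Pass to a subsequence along which $\mu_j\to\mu$, and $M_j$ converges locally in the Hausdorff sense to a closed set $M\subset E$. Then $0\in M$ and $u=0$ on $M$. For every $z\in M$ we have $e(z,\theta)\le\eps$ and $E\cap B(z,c_*\theta)\subset M$. So $M$ consists of regular points and is relatively open in $E$. By Proposition \ref{cycle}, $\mu$ is flat. This contradicts $e(0,1)\ge\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
If $S$ were empty, any connected component of $E$ would satisfy the hypotheses of Proposition \ref{cycle}, and $\mu$ would be flat. So $S\neq\emptyset$.

Suppose that $(x,r)$ is rough, and take $y$ from Lemma \ref{descent}. By (R1), the pair $(y,\Lambda_2r)$ is rough, where $\Lambda_2=\max\{2\Lambda_1,1/c_*\}$. Lemma \ref{return} with $\theta=1/\Lambda_2$ now gives a point $z\in E$ such that
\begin{equation}\label{step}
(z,r)\text{ is rough},\qquad |z-x|\le\Lambda_3r,\qquad u(z)\le u(x)-r/\Lambda_1 ,
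\end{equation}
with $\Lambda_3=\Lambda_1+\Lambda(\theta)\Lambda_2$. The scale $r$ is the same as at the start, so this step can be repeated indefinitely.

Let $x\in S$. By (R3), $(x,r)$ is rough for every $r>0$. Iterating (\ref{step}) from $x$ gives points $x=x_0^r,x_1^r,x_2^r,\ldots$ of $E$. Let $\gamma_r$ be the polygonal curve with $\gamma_r(jr)=x_j^r$. These curves are $\Lambda_3$-Lipschitz, so along some sequence $r\to0$ they converge locally uniformly to a $\Lambda_3$-Lipschitz curve $\gamma:[0,\infty)\to E$ with $\gamma(0)=x$. By (\ref{step}),
\[
u(\gamma(s'))\le u(\gamma(s))-(s'-s)/\Lambda_1,\qquad 0\le s\le s' .
\]
Each point $\gamma(s)$ is a limit of points that are rough at scales tending to zero. By (R1), $(\gamma(s),R)$ is rough for every $R>0$. Lemma \ref{regular}(1) then shows that $\gamma(s)$ is not regular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Case (1) is immediate from Theorem \ref{ray}, because a biLipschitz ray is unbounded, connected and rectifiable, and has positive length.

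In the other cases we apply Theorem \ref{min}. By Lemmas \ref{regular} and \ref{null}, the Lipschitz function $u$ is locally constant on $E\setminus S$, which is dense in $E$ and has full measure. In case (2), the pointwise Lipschitz constant of $u|_E$ vanishes $\mu$-almost everywhere, so the Poincar\'e inequality makes $u$ constant on $E$. In case (3), $u$ takes finitely many values on $E$. In case (4), $u$ is constant on $E$ by Lemma \ref{cone}. In each case $u|_E$ attains its infimum.
\end{proof}

\begin{thebibliography}{MaMeVe}

\bibitem[All]{All} \textsc{W. K. Allard,} \textit{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem[AnFr]{AnFr} \textsc{A. Andreotti and T. Frankel,} \textit{The Lefschetz theorem on hyperplane sections}, Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem[ChLiLi]{ChLiLi} \textsc{L. Chen, H. Liu and H. Liu,} \textit{Rigidity of reflectionless Riesz measures and Sobolev estimates for Riesz transforms on Lipschitz graphs}, \texttt{arXiv:2609.32179}.

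\bibitem[DaSe]{DaSe} \textsc{G. David and S. Semmes,} \textit{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. \textbf{38}, Amer. Math. Soc., 1993.

\bibitem[Eil]{Eil} \textsc{S. Eilertsen,} \textit{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. \textbf{38} (2000), 53--75.

\bibitem[Eke]{Eke} \textsc{I. Ekeland,} \textit{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[HaLa]{HaLa} \textsc{F. R. Harvey and H. B. Lawson,} \textit{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. \textbf{62} (2013), 149--169.

\bibitem[JaNa1]{JaNa1} \textsc{B. Jaye and F. Nazarov,} \textit{Reflectionless measures and the Mattila--Melnikov--Verdera uniform rectifiability theorem}, \texttt{arXiv:1307.1156}.

\bibitem[JaNa2]{JaNa2} \textsc{B. Jaye and F. Nazarov,} \textit{Reflectionless measures for Calder\'on--Zygmund operators I: general theory}, \texttt{arXiv:1409.8556}.

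\bibitem[JaNa3]{JaNa3} \textsc{B. Jaye and F. Nazarov,} \textit{Reflectionless measures for Calder\'on--Zygmund operators II: Wolff potentials and rectifiability}, \texttt{arXiv:1507.08329}.

\bibitem[MaMeVe]{MaMeVe} \textsc{P. Mattila, M. Melnikov and J. Verdera,} \textit{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. \textbf{144} (1996), 127--136.

\bibitem[Maz]{Maz} \textsc{V. Maz'ya,} \textit{The Wiener test for higher order elliptic equations}, Duke Math. J. \textbf{115} (2002), 479--512.

\bibitem[Mil]{Mil} \textsc{J. Milnor,} \textit{Morse theory}, Princeton University Press, 1963.

\bibitem[NaToVo]{NaToVo} \textsc{F. Nazarov, X. Tolsa and A. Volberg,} \textit{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. \textbf{213} (2014), 237--321.

\bibitem[OAI]{OAI} \textsc{OpenAI,} \textit{Riesz transforms and uniform rectifiability in higher codimension}, preprint (2026), \texttt{github.com/openai/math}.

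\bibitem[SaShUr]{SaShUr} \textsc{E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero,} \textit{A two weight fractional singular integral theorem with side conditions, energy and $k$-energy dispersed}, arXiv preprint (2016).

\bibitem[StWe]{StWe} \textsc{E. M. Stein and G. Weiss,} \textit{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem[Tol]{Tol} \textsc{X. Tolsa,} \textit{Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions}, \texttt{arXiv:2607.16457}.

\bibitem[Vih]{Vih} \textsc{M. Vihtil\"a,} \textit{The boundedness of Riesz $s$-transforms of measures in $\R^n$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3797--3804.

\bibitem[Wei]{Wei} \textsc{G. S. Weiss,} \textit{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. \textbf{9} (1999), 317--326.

\end{thebibliography}
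\end{document}
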